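\documentclass{article}

\usepackage{amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{mathtools}
\usepackage{tcolorbox}
\usepackage{hyperref}

\DeclareMathOperator\rank{rank}
\DeclareMathOperator\ts{ts}
\DeclareMathOperator\opt{opt}
\DeclareMathOperator\clo{cl}
\DeclareMathOperator\lit{lit}
\newcommand{\dist}{\operatorname{dist}^{\mathrm{nh}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\newcommand{\searchprob}[3]{%
\begin{tcolorbox}[colback=white,colframe=black!50]
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Goal:} #3
\end{tcolorbox}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Optimal inapproximability of the rank of graph divisors}
\author{Claude}
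\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The rank of a divisor is the main invariant in the Riemann--Roch theory of graphs developed by Baker and Norine. B\'erczi, Hoang and T\'othm\'er\'esz proved that, on graphs with $n$ vertices, it cannot be approximated within $O(2^{\log^{1-\varepsilon}n})$ unless $P=NP$, nor within $O(n^{1/4-\varepsilon})$ under the Planted Dense Subgraph Conjecture. They left the case of bounded degree open.

We determine the correct exponent. For every fixed $0<\varepsilon<1/2$, it is NP-hard to distinguish divisors of rank at most $n^{\varepsilon}$ from divisors of rank at least $n^{1-\varepsilon}$, even on simple $3$-regular graphs. On the other hand, an $O(n/\log n)$-approximation can be computed in polynomial time on every graph.

The reduction is deterministic and does not use the PCP theorem. It also shows that Minimum Target Set Selection on $3$-regular graphs and Minimum Monotone Satisfying Assignment for monotone circuits are NP-hard to approximate within $n^{1-\varepsilon}$.
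\end{abstract}

\section{Introduction}
\label{sec:intro}

Baker and Norine~\cite{BN} discovered that finite graphs carry a theory of divisors parallel to that of algebraic curves, including a Riemann--Roch theorem. A divisor places an integer number of chips on every vertex. Its rank is the largest $r$ such that, whichever $r$ chips are taken away, all debts can be repaid by chip-firing moves. By Baker's specialization lemma~\cite{Baker}, ranks on graphs bound the dimensions of linear systems on curves, so one would like to compute them, or at least to estimate them. The subject of this paper is how good an estimate can be found in polynomial time.

\paragraph{Previous work}

Several special cases are tractable. Whether the rank is at least a fixed constant can be decided in polynomial time, by work of Baker and Shokrieh~\cite{BS}, and Manjunath~\cite{Manjunath} computed the rank efficiently when the number of vertices is fixed. Hladk\'y, Kr\'al' and Norine~\cite{HKN} and Luo~\cite{Luo} related ranks on graphs to ranks on tropical curves.

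In general, computing the rank is NP-hard, as shown by Kiss and T\'othm\'er\'esz~\cite{KT}. The work closest to ours is that of B\'erczi, Hoang and T\'othm\'er\'esz~\cite{BHT}, who reduced Minimum Target Set Selection ({\sc Min-TSS}) to the rank. They obtained hardness of approximation within $O(2^{\log^{1-\varepsilon}n})$ assuming $P\neq NP$, and within $O(n^{1/4-\varepsilon})$ assuming the Planted Dense Subgraph Conjecture. Their graphs have large degrees, and they asked for the complexity of the rank when the degrees are bounded.

These two factors come from the known lower bounds for {\sc Min-TSS}. They are $O(2^{\log^{1-\varepsilon}n})$, due to Chen~\cite{Chen} and Feige and Kogan~\cite{FK}, and $O(n^{1/2-\varepsilon})$ under the same conjecture, due to Charikar, Naamad and Wirth~\cite{CNW}. The situation is similar for Minimum Monotone Satisfying Assignment ({\sc MMSA}), introduced by Alekhnovich, Buss, Moran and Pitassi~\cite{ABMP}. Dinur and Safra~\cite{DS} proved NP-hardness within $2^{\log^{1-o(1)}n}$; see~\cite{GLRZ} for a recent account. Umans~\cite{Umans} reached a polynomial factor for a different version of the problem, in which the accepted set is monotone but the circuit need not be. To our knowledge, NP-hardness within a polynomial factor was not known for the rank, for {\sc Min-TSS}, or for {\sc MMSA} on monotone circuits. Optimal exponents have recently been found for lattice and coding problems, see Hair and Sahai~\cite{HS} and the references there; we do not use those results.

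\paragraph{Our results}

We prove that for every fixed $0<\varepsilon<1/2$ it is NP-hard to distinguish between rank at most $n^\varepsilon$ and rank at least $n^{1-\varepsilon}$ (Theorem~\ref{thm:main}). This holds for simple $3$-regular graphs and divisors with values in $\{0,1,2\}$. Thus the factor $n^{1/4-\varepsilon}$ of~\cite{BHT} improves to $n^{1-\varepsilon}$, the conjecture is replaced by $P\neq NP$, and the question about bounded degrees is answered. The exponent is best possible, since a simple algorithm achieves the factor $O(n/\log n)$ on all graphs (Theorem~\ref{thm:alg}).

As the earlier bounds for {\sc Min-TSS} are too weak for this purpose, we start from {\sc 3-SAT}. On the way we obtain NP-hardness within $n^{1-\varepsilon}$ for {\sc Min-TSS} on $3$-regular graphs and for {\sc MMSA} (Corollaries~\ref{cor:main} and~\ref{cor:mmsa}).
\medskip

Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:main} contains the reductions, followed by the lower and upper bounds.

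\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic notation}

We write $[k]\coloneqq\{1,\dots,k\}$, and $\log$ is taken to base $2$. Undirected graphs are connected and loopless. Parallel edges are allowed, and are listed one by one in the input of an algorithm. The degree of a vertex $v$ in $G$ is $d_G(v)$. We write $\chi_X$ for the characteristic vector of a set $X$, abbreviate $\chi_{\{v\}}$ to $\chi_v$, and write $\one$ for the all-ones vector. For a function $f$ we put $f(X)\coloneqq\sum_{v\in X}f(v)$.

\paragraph{Chip-firing}

A \emph{divisor} on $G=(V,E)$ is a function $f\colon V\to\Z$. Its \emph{degree} is $\deg(f)\coloneqq f(V)$, and it is \emph{effective} if $f\geq0$. The \emph{Laplacian} of $G$ acts on functions $u\colon V\to\Z$ by
\[(L_Gu)(v)\coloneqq\sum_{vw\in E}\bigl(u(v)-u(w)\bigr).\]
\emph{Firing} $v$ turns $f$ into $f-L_G\chi_v$. Two divisors are \emph{linearly equivalent}, written $f\sim f'$, if $f'=f+L_Gu$ for some integer-valued $u$. A divisor is \emph{winnable} if some effective divisor is equivalent to it, and
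\[\rank_G(f)\coloneqq\min\{\deg(g)\mid g\geq 0,\ f-g\text{ is not winnable}\}-1.\]

\searchprob{Rank}{A graph $G$ and a divisor $f$ on $G$.}{Compute $\rank_G(f)$.}

In the \emph{chip-firing game} one repeatedly fires a vertex $v$ that holds at least $d_G(v)$ chips. A divisor is \emph{halting} if this game ends. The problem {\sc Dist-Nonhalt} of~\cite{BHT} asks for the least degree $\dist_G(f)$ of an effective divisor $g$ for which $f+g$ is not halting. It is a reformulation of {\sc Rank}, because
\begin{equation}\label{eq:dual}
\rank_G(f)+1=\dist_G(d_G-\one-f),
\end{equation}
see~\cite{BN,KT,BHT}. We need three standard facts.

\begin{prop}[Baker and Norine~\cite{BN}]\label{prop:genus}
Every divisor of degree at least $|E|-|V|+1$ is winnable.
\end{prop}

\begin{prop}[Bj\"orner, Lov\'asz and Shor~\cite{BLS}]\label{prop:bls}
Every effective divisor of degree less than $|E|$ is halting.
\end{prop}

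\begin{prop}[Baker and Shokrieh~\cite{BS}]\label{prop:test}
Winnability can be decided in polynomial time.
\end{prop}

\paragraph{Minimum Target Set Selection}

Let $D=(U,A)$ be a digraph, possibly with parallel arcs, and let $\theta$ assign a positive integer \emph{threshold} to each node. Starting from a set $S$ of \emph{active} nodes, a node $v$ becomes active once at least $\theta(v)$ of the arcs entering it have active tails. We write $\clo(S)$ for the set of nodes that are eventually active. Call $B\subseteq U$ \emph{closed} if every $v\notin B$ is entered by fewer than $\theta(v)$ arcs from $B$. Then $\clo(S)$ is the smallest closed set containing $S$. If $\clo(S)=U$, then $S$ is a \emph{target set}. These notions apply to an undirected graph $G$ with thresholds $\tau$ by viewing each edge as two opposite arcs, and $\ts_G(\tau)$ denotes the least size of a target set.

\searchprob{Min-TSS}{A simple graph $G$ and thresholds $\tau$.}{Compute $\ts_G(\tau)$.}

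Target sets give upper bounds on the rank. The short argument is that of Baker and Norine~\cite{BN} for divisors defined by vertex orderings.

\begin{prop}\label{prop:target}
Let $f$ be an effective divisor on a simple graph $G$, and let $S$ be a target set for $\tau\coloneqq f+\one$. Then $\rank_G(f)+1\leq\tau(S)$.
\end{prop}
\begin{proof}
Let $g$ be equal to $\tau$ on $S$ and to $0$ elsewhere. List the vertices in an order of activation, beginning with $S$. For every $v$, the value $(f-g)(v)$ is smaller than the number of earlier neighbors of $v$. Given $u\colon V\to\Z$, let $v$ be the earliest vertex at which $u$ is minimal. Every neighbor of $v$ contributes at most $0$ to $(L_Gu)(v)$, and every earlier neighbor contributes at most $-1$. Hence $(f-g+L_Gu)(v)<0$, and $f-g$ is not winnable.
\end{proof}

\paragraph{Minimum Monotone Satisfying Assignment}

A \emph{monotone circuit} has inputs $x_1,\dots,x_N$ and gates $\wedge$ and $\vee$ of fan-in two, one of which is the output. It has no negations and no constants. Its \emph{size} is the number of inputs and gates. We identify an assignment with the set $T\subseteq[N]$ of its true inputs, and write $\opt(C)$ for the least size of a set accepted by the circuit $C$. Every gate is false on $\emptyset$ and true on $[N]$.

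\searchprob{MMSA}{A monotone circuit $C$.}{Compute $\opt(C)$.}

\paragraph{Expanders}

We use two explicit constructions. The first is stated for expansion equal to half of the degree.

\begin{prop}[Guruswami, Umans and Vadhan~\cite{GUV}]\label{prop:guv}
For every $\alpha>0$ there is a constant $c_\alpha$ with the following property. For all integers $k\geq1$ and $2\leq K\leq 2^k$, there are integers
\[2\leq d\leq c_\alpha(k\log K)^{1+1/\alpha},\qquad N\leq d^2K^{1+\alpha},\]
and sets $\Gamma(w)\subseteq[N]$ of size at most $d$, for $w\in\{0,1\}^k$, such that $|\bigcup_{w\in W}\Gamma(w)|\geq d|W|/2$ whenever $|W|\leq K$. The set $\Gamma(w)$ is computable from $K$ and $w$ in time polynomial in $k$.
\end{prop}

\begin{prop}[Alon {\cite[Theorem 1.3]{Alon}}]\label{prop:alon}
For every sufficiently large even $k$, one can construct, in deterministic time polynomial in $k$, a $3$-regular graph on $k$ vertices whose nontrivial adjacency eigenvalues have absolute value at most $2.9$.
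\end{prop}

\section{Hardness of approximating the rank}
\label{sec:main}

The proof consists of three reductions. Section~\ref{sec:red1} creates the gap: it turns a formula into a monotone circuit whose optimum is either tiny or close to the number of inputs. This circuit is much larger than its number of inputs, and its optimum says nothing about what happens when inner gates are switched on directly. Section~\ref{sec:red2} removes both defects by arranging copies of the circuit along the lines of a grid. Section~\ref{sec:red3} simulates the resulting activation process by a divisor on a $3$-regular graph, with only a logarithmic increase in size. The main theorem is assembled in Section~\ref{sec:lower}, and the matching algorithm is given in Section~\ref{sec:upper}.

Throughout, $\varphi$ is a $3$-CNF formula with $p$ variables and no repeated clauses. By adding unused variables, we may assume that $p$ exceeds any given constant.

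\subsection{Reduction of {\sc 3-SAT} to {\sc MMSA}}
\label{sec:red1}

\begin{lem}\label{lem:circuit}
For every fixed $0<\delta<1$ there are a positive integer $\beta$ and a polynomial-time algorithm that maps $\varphi$ to an integer $K\geq p$ and a monotone circuit $C$ with the following properties. The circuit has $N$ inputs, where $K\leq N\leq K^{1+\delta}$, and size at most $K^\beta$. If $\varphi$ is satisfiable, then $\opt(C)\leq K^\delta$. Otherwise $\opt(C)\geq K$.
\end{lem}

Following an idea of Umans~\cite{Umans}, we encode strings by sets of inputs in such a way that a small set of inputs contains only a few encodings. The difficulty is to recover the encoded strings without negations. We do this one bit at a time, addressing each recovered prefix by a short fingerprint. The circuit takes a conjunction over all fingerprint functions and a disjunction over their values, a pattern that also occurs in Marx's use of perfect hashing~\cite{Marx}. The key point is that a fresh function is chosen at each step, and that the gates of later steps are not indexed by the earlier choices. This keeps the circuit polynomial.

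Put $\alpha\coloneqq\delta/2$ and $K\coloneqq p^{a}$, where $a\coloneqq\lceil(10+4/\alpha)/\delta\rceil$. Apply Proposition~\ref{prop:guv} with $k=p+1$. For large $p$ we have $K\leq 2^k$ and $d\leq p^{2+1/\alpha}$, so $pd^2\leq K^{\delta/2}$. Hence
\[pd\leq K^\delta\qquad\text{and}\qquad K\leq N\leq K^{1+\delta},\]
where $N\geq K$ follows from the expansion. For a binary string $w$ of length at most $p$, we write $\Gamma(w)$ for the set assigned to the padded string $w10\cdots0\in\{0,1\}^{p+1}$. We say that $T\subseteq[N]$ \emph{covers} $w$ if $\Gamma(w)\subseteq T$.

Choose a prime $q$ with $pK^2<q\leq 2pK^2$. For $r\in\F_q$, the \emph{fingerprint} of $w\in\{0,1\}^j$ is
\[h_r(w)\coloneqq\sum_{i=1}^jw_ir^{i-1}\in\F_q.\]

\begin{cl}\label{cl:hash}
Let $|T|<K$. For every $j\in[p]$ there is an $r_j\in\F_q$ such that $h_{r_j}$ is injective on the strings of length $j$ covered by $T$.
\end{cl}
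\begin{proof}
If $T$ covered $K$ strings, then the expansion would give $|T|\geq dK/2\geq K$. So fewer than $K$ strings are covered. Two distinct strings of length $j$ have the same fingerprint for fewer than $p$ values of $r$, because $h_r(w)-h_r(w')$ is a nonzero polynomial in $r$ of degree less than $p$. Thus fewer than $pK^2<q$ values of $r$ are excluded.
\end{proof}

A \emph{literal} is a pair $(i,b)\in[p]\times\{0,1\}$, and we regard the clauses of $\varphi$ as sets of literals. For $w\in\{0,1\}^j$, let $\lit(w)\coloneqq\{(i,w_i)\mid i\in[j]\}$. A set of literals is \emph{consistent} if it does not contain both $(i,0)$ and $(i,1)$ for any $i$.

For the moment we allow constants in circuits. For $1\leq i\leq j\leq p$, $r,y\in\F_q$ and $b\in\{0,1\}$, consider the following function of $w\in\{0,1\}^j$ and $x_1,\dots,x_N$, in which square brackets denote truth values:
\[[h_r(w)=y]\wedge[w_i=b]\wedge\bigwedge_{\nu=1}^N\bigl([\nu\notin\Gamma(w)]\vee x_\nu\bigr).\]
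Each bracket is a polynomial-time computable function of $w$, so a Boolean circuit for it can be built in polynomial time. By De Morgan's laws we may push all negations to the bits of $w$. Treat each of these bits and each of their negations as a separate input. We obtain a monotone circuit $F_{j,r,y,i,b}(Z,T)$, whose arguments are a set $Z\subseteq[j]\times\{0,1\}$ of literals and a set $T\subseteq[N]$, such that
\begin{equation}\label{eq:F}
F_{j,r,y,i,b}(\lit(w),T)=1\iff T\text{ covers }w,\ h_r(w)=y,\text{ and }w_i=b.
\end{equation}

On input $T$, the circuit $C$ computes sets of literals $Z_j(r,y)\subseteq[j]\times\{0,1\}$ for $0\leq j\leq p$ and $r,y\in\F_q$, with one gate for each possible member. We let $Z_0(r,y)\coloneqq\emptyset$, and for $j\geq1$ we put $(i,b)$ into $Z_j(r,y)$ if and only if
\begin{equation}\label{eq:rec}
\bigwedge_{r'\in\F_q}\ \bigvee_{y'\in\F_q}\ \bigvee_{b'\in\{0,1\}}F_{j,r,y,i,b}\bigl(Z_{j-1}(r',y')\cup\{(j,b')\},\,T\bigr)=1.
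\end{equation}
The output of $C$ is
\begin{equation}\label{eq:out}
\bigwedge_{r\in\F_q}\ \bigvee_{y\in\F_q}\bigl[Z_p(r,y)\text{ meets every clause of }\varphi\bigr].
\end{equation}
The bracket is a conjunction of disjunctions of membership gates, so $C$ is monotone.

\begin{cl}\label{cl:complete}
If $\varphi$ is satisfiable, then $C$ accepts a nonempty set of size at most $K^\delta$.
\end{cl}
\begin{proof}
Let $w$ satisfy $\varphi$, let $w^j$ be its prefix of length $j$, and let $T\coloneqq\bigcup_{j=1}^p\Gamma(w^j)$. Then $1\leq|T|\leq pd\leq K^\delta$. We show by induction on $j$ that
\[\lit(w^j)\subseteq Z_j(r,h_r(w^j))\qquad\text{for every }r\in\F_q.\]
This is trivial for $j=0$. Let $1\leq i\leq j$, $y=h_r(w^j)$ and $b=w_i$. Given $r'$ in \eqref{eq:rec}, choose $y'=h_{r'}(w^{j-1})$ and $b'=w_j$. By induction, the first argument of $F_{j,r,y,i,b}$ contains $\lit(w^j)$. Its value is therefore $1$, by \eqref{eq:F} and monotonicity. This completes the induction, and the choice $y=h_r(w)$ shows that \eqref{eq:out} is true.
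\end{proof}

\begin{cl}\label{cl:sound}
If $C$ accepts a set $T$ with $|T|<K$, then $\varphi$ is satisfiable.
\end{cl}
\begin{proof}
Take $r_1,\dots,r_p$ from Claim~\ref{cl:hash}, and let $r_0\coloneqq0$. We show by induction on $j$ that $Z_j(r_j,y)$ is consistent for every $y$. This is trivial for $j=0$.

Let $j\geq1$ and $(i,b)\in Z_j(r_j,y)$. The term $r'=r_{j-1}$ of \eqref{eq:rec} provides $y'$ and $b'$ such that $F_{j,r_j,y,i,b}(Z,T)=1$ for $Z\coloneqq Z_{j-1}(r_{j-1},y')\cup\{(j,b')\}$. By induction $Z$ is consistent, so $Z\subseteq\lit(w)$ for some $w\in\{0,1\}^j$. By monotonicity and \eqref{eq:F}, the string $w$ is covered by $T$, has fingerprint $h_{r_j}(w)=y$, and satisfies $w_i=b$. By the choice of $r_j$, only one covered string of length $j$ has fingerprint $y$. Thus all members of $Z_j(r_j,y)$ belong to $\lit(w)$ for one and the same $w$, which completes the induction.

The term $r=r_p$ of \eqref{eq:out} now gives a consistent set of literals that meets every clause.
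\end{proof}

To remove the constants, replace $0$ by $x_1\wedge\dots\wedge x_N$ and $1$ by $x_1\vee\dots\vee x_N$. This can change the output only on $\emptyset$, which is now rejected, and on $[N]$, which has at least $K$ elements. So both claims remain true. The circuit consists of $O(p^2q^4)$ copies of circuits $F_{j,r,y,i,b}$ and polynomially many further gates. As $N$ and $q$ are polynomial in $p$, it can be built in polynomial time, and its size is at most $K^\beta$ for a constant $\beta$. This proves Lemma~\ref{lem:circuit}.

\subsection{Reduction of {\sc MMSA} to directed target sets}
\label{sec:red2}

By a \emph{network} we mean a digraph with thresholds in $\{1,2\}$ in which all in-degrees and out-degrees are at most $2$.

\begin{lem}\label{lem:network}
For every fixed $0<\gamma<1$ there is a polynomial-time algorithm that maps $\varphi$ to a network with $m\geq p$ nodes, where $m$ is divisible by $3$, with the following properties. If $\varphi$ is satisfiable, then there is a target set of size at most $m^\gamma$. Otherwise $|\clo(S)|\leq m^\gamma|S|$ for every set $S$ of nodes.
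\end{lem}

Apply Lemma~\ref{lem:circuit} with $\delta\coloneqq\gamma/2$, and put $M\coloneqq K^\beta$ and $t\coloneqq\lceil4\beta/\delta\rceil$. We call the elements of $[N]^t$ \emph{points}. A \emph{line} is a set of $N$ points obtained by fixing all coordinates but one, and its points are numbered by the remaining coordinate.

We first build a digraph $D_0$ without regard to degrees. Each point is a node of threshold $1$. For each line we add a copy of the gates and wires of $C$, with the $i$th point of the line in the role of $x_i$. Wires become arcs, $\vee$-gates get threshold $1$, and $\wedge$-gates get threshold $2$. Finally, we add an arc from the output gate of the copy to every point of the line. Thus a line becomes fully active as soon as its active points form a set accepted by $C$.

\begin{cl}\label{cl:gridyes}
If $\opt(C)\leq K^\delta$, then $D_0$ has a target set of size at most $K^{\delta t}$.
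\end{cl}
\begin{proof}
Let $T$ be a smallest accepted set, and activate $T^t$. If $[N]^{i-1}\times T^{t-i+1}$ is active, then the lines in direction $i$ activate $[N]^i\times T^{t-i}$. Hence all points become active, and then so do all gates.
\end{proof}

For the other direction we compare the process with \emph{line percolation}, studied by Balister, Bollob\'as, Lee and Narayanan~\cite{BBLN}. The next claim combines their polynomial argument with an averaging step. Nie and Wang~\cite{NW} proved a similar bound for polynomial closures over finite fields.

\begin{cl}\label{cl:lines}
Let $X_0\subseteq[N]^t$, and let $X$ be obtained from $X_0$ by repeatedly adding all points of a line that already has at least $K$ points in the set. Then $|X|\leq(N/K)^t|X_0|$.
\end{cl}
\begin{proof}
Let $\mathcal P$ be the space of real polynomials in $t$ variables that have degree less than $K$ in each variable. For a set $Y$ of points, let $\rho(Y)$ be the dimension of the space of restrictions of members of $\mathcal P$ to $Y$. A member of $\mathcal P$ that vanishes at $K$ points of a line vanishes on the whole line. Hence it vanishes on $X$ if it vanishes on $X_0$, and so $\rho(X)=\rho(X_0)\leq|X_0|$.

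Choose $K$-element sets $Y_1,\dots,Y_t\subseteq[N]$ independently and uniformly at random, and let $Y\coloneqq Y_1\times\dots\times Y_t$. By interpolation, every real function on $Y$ is the restriction of a member of $\mathcal P$. Therefore $|X\cap Y|=\rho(X\cap Y)\leq\rho(X)\leq|X_0|$. The expectation of $|X\cap Y|$ is $(K/N)^t|X|$, and the claim follows.
\end{proof}

\begin{cl}\label{cl:gridno}
If $\opt(C)\geq K$, then $|\clo(S)|\leq 2tM^2K^{\delta t}|S|$ for every set $S$ of nodes of $D_0$.
\end{cl}
\begin{proof}
Let $X_0$ consist of the points in $S$ and of all points of those lines that have a gate in $S$. Then $|X_0|\leq N|S|\leq M|S|$. Let $X$ be the set obtained by running the process of Claim~\ref{cl:lines} to its end, so that $|X|\leq MK^{\delta t}|S|$. Let $B$ consist of $X$ and of all gates that evaluate to true when exactly the points of $X$ are true. All gates of a line contained in $X$ are true, so $S\subseteq B$.

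The set $B$ is closed. Indeed, a false gate is entered by fewer arcs from $B$ than its threshold. Moreover, each line through a point outside $X$ has fewer than $K$ points in $X$, so its output gate is false. Hence no arc from $B$ enters such a point.

Only lines that meet $X$ have true gates, and there are at most $t|X|$ such lines. Thus $|\clo(S)|\leq|B|\leq(1+tM)|X|\leq2tM|X|$.
\end{proof}

It remains to reduce the degrees. Every node $v$ of $D_0$ has in-degree $d^-(v)\geq1$ and out-degree $d^+(v)$ with $d^-(v)+d^+(v)\leq\Delta\coloneqq4tM$. Replace $v$ by a directed path of $\Delta$ nodes, and let the arcs leaving $v$ start at the last $d^+(v)$ nodes of the path, one at each. If $v$ has threshold $1$, let the arcs entering $v$ end at the first $d^-(v)$ nodes, one at each. If $v$ is an $\wedge$-gate, let both arcs end at the first node, and give that node threshold $2$. All other thresholds are $1$. The result is a network $D_1$.

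Given a target set of $D_0$, activate the first nodes of the corresponding paths. Following the activation process of $D_0$, we see that the last $d^+(v)$ nodes of the path of $v$ become active for every $v$. After that, the first node of every path is active or becomes so, and the remaining nodes follow. So target sets carry over without a change of size. Also, the paths replacing a closed set of $D_0$ form a closed set of $D_1$. So the bound of Claim~\ref{cl:gridno} holds for $D_1$ with an additional factor $\Delta$.

Let $D$ be the disjoint union of three copies of $D_1$. Its number of nodes $m$ is divisible by $3$, polynomial in $p$, and at least $K^t$. If $\varphi$ is satisfiable, then $D$ has a target set of size at most $3K^{\delta t}\leq K^{2\delta t}\leq m^\gamma$. Otherwise, as $8t^2\leq K$ for large $p$, every set $S$ of nodes satisfies
\[|\clo(S)|\leq 8t^2M^3K^{\delta t}|S|\leq K^{4\beta+\delta t}|S|\leq K^{2\delta t}|S|\leq m^\gamma|S|.\]
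This proves Lemma~\ref{lem:network}.

\subsection{Reduction of directed target sets to {\sc Rank}}
\label{sec:red3}

\begin{lem}\label{lem:rank}
There are a constant $c$ and a polynomial-time algorithm with the following property. Given a network $D$ with $m$ nodes, where $m$ is large and divisible by $3$, the algorithm outputs a simple $3$-regular graph $G$ on $n$ vertices, with $m\leq n=O(m\log m)$, and a divisor $f$ on $G$ with values in $\{0,1,2\}$, such that:
\begin{enumerate}
\item[(i)] if $D$ has a target set of size $k$, then $\ts_G(f+\one)\leq k$;
\item[(ii)] if $\Lambda\geq1$ and $|\clo(S)|\leq\Lambda|S|$ for every set $S$ of nodes of $D$, then $\rank_G(f)\geq\lfloor m/(5c\Lambda)\rfloor$.
\end{enumerate}
\end{lem}

Two ideas come from the construction in~\cite{BHT}. An intermediate vertex makes an edge act in one direction only, and a common neighbor of all vertices keeps the effect of a few chips under control. There, both ideas rely on large bundles of parallel edges. We replace the common neighbor by an expander, and the edge multiplicities by paths of different lengths.

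We begin with a criterion for bounding the rank of a subdivided graph. Let $H$ be a graph of maximum degree at most $3$ with positive integer edge lengths $\ell(e)$. Let $G_0$ be obtained by replacing each edge $e$ by a path $P_e$ with $\ell(e)$ edges. Divisors on $H$ are extended to $G_0$ by zero.

\begin{cl}\label{cl:subdiv}
Let $f$ be a divisor on $H$, and let $0\leq s<|E(H)|/3$ be an integer. Suppose that for every $g\colon V(H)\to\{0,\dots,5\}$ with $\deg(g)\leq2s$ there is a function $u\colon V(H)\to\Z$ such that
\begin{equation}\label{eq:cert}
f(x)-g(x)+\sum_{e=xx'\in E(H)}\left\lfloor\frac{u(x)-u(x')}{\ell(e)}\right\rfloor\geq0\qquad\text{for all }x\in V(H).
\end{equation}
Then $\rank_{G_0}(f)\geq s$.
\end{cl}
\begin{proof}
Let $g_0$ be an effective divisor on $G_0$ of degree at most $s$. We have to show that $f-g_0$ is winnable. Apply the following moves to $g_0$ for as long as possible.
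\begin{enumerate}
\item[(a)] Fire a vertex $x\in V(H)$ that holds at least $d_H(x)$ chips.
\item[(b)] If the interior of some $P_e$ holds two chips, fire every vertex of the subpath between them, including its ends. This moves each of the two chips one step away from the other.
\end{enumerate}
The divisor stays effective. Suppose that the process never stops. Then every vertex fires infinitely often, since otherwise some vertex that has stopped firing would receive infinitely many chips. Right after an end of $P_e$ fires, the path $P_e$, including its ends, holds a chip, and no other move takes a chip out of $P_e$. So eventually every $P_e$ holds a chip. Each vertex lies on at most three of these paths, so $3s\geq|E(H)|$, a contradiction.

We thus reach an effective divisor $g_1\sim g_0$ with at most two chips on each vertex of $H$ and at most one chip in the interior of each $P_e$. If $P_e=x_0x_1\dots x_\ell$ and $0<j<\ell$, then moves of type (b) show that $\chi_{x_j}+\chi_{x_{\ell-j}}\sim\chi_{x_0}+\chi_{x_\ell}$. Form $g$ from $g_1$ by replacing every interior chip by one chip at each end of its path. Then $g\leq5$, $\deg(g)\leq2s$, and $g\sim g_1+g_2$ for some effective $g_2$. It therefore suffices to show that $f-g$ is winnable.

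Take $u$ satisfying \eqref{eq:cert}. On a path $P_e=x_0\dots x_\ell$, put $\mu\coloneqq(u(x_\ell)-u(x_0))/\ell$, and extend $u$ so that the increments $u(x_i)-u(x_{i-1})$ first equal $\lceil\mu\rceil$ and then $\lfloor\mu\rfloor$. The increments do not increase, so $L_{G_0}u\geq0$ in the interior of $P_e$. The path contributes $-\lceil\mu\rceil=\lfloor-\mu\rfloor$ to $L_{G_0}u$ at $x_0$, and $\lfloor\mu\rfloor$ at $x_\ell$. By \eqref{eq:cert}, the divisor $f-g+L_{G_0}u$ is effective.
\end{proof}

Now let $D=(U,A)$ be a network with thresholds $\theta$ and $|U|=m$. The graph $H$ and the divisor $f$ are built from three kinds of pieces.

\emph{Clusters.} Let $Q$ consist of a path $a_0a_1\dots a_6$ and three further vertices $y_1,y_2,y_3$, where $y_i$ is adjacent to $a_{2i-1}$ and $a_{2i}$. For each $v\in U$ take a copy $Q^v$ of $Q$, and set
\[f(a_0^v)\coloneqq\theta(v)-1,\qquad f(a_1^v)=\dots=f(a_6^v)\coloneqq0,\qquad f(y_1^v)=f(y_2^v)=f(y_3^v)\coloneqq1.\]
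Deleting the row and column of $y_3$ from $L_Q$ leaves an invertible matrix. Solving a linear system, clearing denominators and adding a constant, we find a function $\psi\colon V(Q)\to\Z$ with $\psi\geq0$ and $L_Q\psi\geq7$ at all vertices other than $y_3$. Fix a positive integer $\sigma$ with $\psi\leq\sigma$ and $(L_Q\psi)(y_3)\geq5-\sigma$. Both $\psi$ and $\sigma$ are independent of $D$. Put
\[c\coloneqq\sigma+7,\qquad J\coloneqq30\lceil\log m\rceil,\qquad\ell_1\coloneqq13cJ,\qquad\ell_2\coloneqq(\sigma+2)\ell_1.\]

\emph{The reservoir.} Let $R_0$ be the graph of Proposition~\ref{prop:alon} with $2m/3$ vertices, and hence $m$ edges. Let $R$ be obtained from $R_0$ by subdividing every edge once. The $m$ new vertices are called \emph{ports}, and we label them $z_v$ for $v\in U$. Set $f\coloneqq2$ on $V(R_0)$ and $f\coloneqq0$ on the ports. All edges of $R$ and of the clusters have length $1$.

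\emph{Long edges.} For each arc $vv'\in A$, add an \emph{arc edge} of length $\ell_2$ from $y_1^v$ or $y_2^v$ to $a_0^{v'}$, using different vertices $y_i^v$ for different arcs leaving $v$. For each $v\in U$, add a \emph{supply edge} of length $\ell_1$ from $y_3^v$ to $z_v$.

The resulting graph $H$ is connected and has maximum degree $3$. Its subdivision $G_0$ is simple and has between $m$ and $O(m\log m)$ vertices.

\begin{cl}\label{cl:rankyes}
If $S$ is a target set of $D$, then $\{a_0^v\mid v\in S\}$ is a target set of $G_0$ for the thresholds $f+\one$.
\end{cl}
\begin{proof}
Once $a_0^v$ is active, the vertices $a_1^v,\dots,a_6^v$ become active, then $y_1^v,y_2^v,y_3^v$, and then the interior vertices of the long edges starting there. Thus $a_0^{v'}$ gains an active neighbor for every arc $vv'$, and its threshold is $\theta(v')$. Following the process in $D$, all clusters and all long edges become active. The ports have threshold $1$, so they become active through the supply edges. Finally, each vertex of $R_0$ has threshold $3$ and is adjacent to three ports.
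\end{proof}

The next claim says that the reservoir can pay any small and evenly spread debt using a function of logarithmic height.

\begin{cl}\label{cl:reservoir}
For every $h\colon V(R)\to\{0,\dots,c\}$ with $\deg(h)<m/2$ there is a function $u\colon V(R)\to\{0,\dots,\ell_1\}$ such that $f-h+L_Ru\geq0$ on $V(R)$.
\end{cl}
\begin{proof}
For $x\in V(R_0)$, let $h'(x)$ be the sum of $h$ over $x$ and its three adjacent ports. Then $0\leq h'\leq4c$ and $\deg(h')<m$. By Proposition~\ref{prop:bls}, the chip-firing game on $R_0$ starting from $h'$ ends. Let $w(x)$ be the number of times that $x$ fires. Then
\begin{equation}\label{eq:stable}
0\leq h'-L_{R_0}w\leq2,
\end{equation}
and in particular $\|L_{R_0}w\|_\infty\leq4c$.

Let $W\coloneqq I-L_{R_0}/3$ be the random walk matrix of $R_0$, and let $\bar w$ be the constant function equal to the mean of $w$. As $W$ is stochastic,
\[\|w-W^Jw\|_\infty\leq\frac13\sum_{i=0}^{J-1}\|W^iL_{R_0}w\|_\infty\leq\frac{4cJ}{3}.\]
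The eigenvalue bound gives
\[\|W^J(w-\bar w)\|_\infty\leq(29/30)^J\sqrt m\,\|w-\bar w\|_\infty\leq\tfrac12\|w-\bar w\|_\infty.\]
Since $w-\bar w=(w-W^Jw)+W^J(w-\bar w)$, we get $\|w-\bar w\|_\infty\leq8cJ/3$. After subtracting a constant from $w$, which preserves \eqref{eq:stable}, we may assume that $0\leq w\leq6cJ$.

Put $u(x)\coloneqq2w(x)$ for $x\in V(R_0)$, and $u(z)\coloneqq w(x)+w(x')+h(z)$ for a port $z$ with neighbors $x$ and $x'$. Then $0\leq u\leq13cJ=\ell_1$. At a port $z$, the value of $f-h+L_Ru$ is $h(z)\geq0$. At $x\in V(R_0)$ it is $2-h'(x)+(L_{R_0}w)(x)$, which is nonnegative by \eqref{eq:stable}.
\end{proof}

\begin{cl}\label{cl:rankno}
Under the hypothesis of Lemma~\ref{lem:rank}(ii), we have $\rank_{G_0}(f)\geq s\coloneqq\lfloor m/(5c\Lambda)\rfloor$.
\end{cl}
\begin{proof}
We apply Claim~\ref{cl:subdiv}; note that $s<m/3\leq|E(H)|/3$. Let $g\colon V(H)\to\{0,\dots,5\}$ have degree at most $2s$. Let $S$ be the set of nodes $v$ such that $g$ is not identically zero on $Q^v$, and let $B\coloneqq\clo(S)$. Then $|B|\leq2s\Lambda$. Define a divisor on $R$ by
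\[h\coloneqq g|_{V(R)}+(\sigma+2)\sum_{v\in B}\chi_{z_v}.\]
We have $0\leq h\leq c$ and $\deg(h)\leq2s+2s\Lambda(\sigma+2)\leq2cs\Lambda<m/2$. Let $u$ be given on $V(R)$ by Claim~\ref{cl:reservoir}, and extend it to the clusters by
\[u|_{V(Q^v)}\coloneqq\begin{cases}(\sigma+1)\ell_1+\psi&\text{if }v\in B,\\0&\text{if }v\notin B.\end{cases}\]
As $\psi\leq\sigma\leq\ell_1$, all values of $u$ lie between $0$ and $\ell_2$. Hence an arc edge contributes at least $-1$ to the sum in \eqref{eq:cert} at either end. We now check \eqref{eq:cert} at every vertex $x$.

\emph{Suppose that $x$ lies in $Q^v$ with $v\in B$.} Here $f(x)-g(x)\geq-5$. If $x\neq y_3^v$, then the edges of the cluster contribute at least $7$, and the at most two arc edges at $x$ contribute at least $-2$ together. If $x=y_3^v$, then the edges of the cluster contribute at least $5-\sigma$. The supply edge contributes at least $\sigma$, because $u(x)\geq(\sigma+1)\ell_1$ and $u(z_v)\leq\ell_1$. In both cases \eqref{eq:cert} holds.

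\emph{Suppose that $x$ lies in $Q^v$ with $v\notin B$.} Here $g(x)=0$, and the edges of the cluster contribute $0$. This settles $a_1^v,\dots,a_6^v$. A vertex $y_i^v$ holds one chip and is incident with at most one long edge. That edge contributes at least $-1$; for the supply edge this follows from $u(z_v)\leq\ell_1$. At $a_0^v$, an arc edge contributes $0$ unless its arc comes from $B$. As $B$ is closed, there are at most $\theta(v)-1=f(a_0^v)$ such arcs. So \eqref{eq:cert} holds again.

\emph{Suppose that $x$ lies in $R$.} The supply edge at $z_v$ contributes at least $-(\sigma+2)$ if $v\in B$, and at least $0$ otherwise. Hence the left-hand side of \eqref{eq:cert} is at least $(f-h+L_Ru)(x)\geq0$.
\end{proof}

Finally, we make the graph $3$-regular. Let $Q'$ be the graph on $b_0,\dots,b_4$ with edges $b_0b_1$, $b_0b_2$, $b_1b_3$, $b_1b_4$, $b_2b_3$, $b_2b_4$ and $b_3b_4$. While there is a vertex $x$ of degree less than $3$, add a copy of $Q'$ and the edge $xb_0$, and let $f$ take the values $0,0,0,1,2$ on $b_0,\dots,b_4$. All new vertices have degree $3$. We end with a simple $3$-regular graph $G$ on $O(m\log m)$ vertices.

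\begin{cl}\label{cl:cubic}
Adding a copy of $Q'$ in this way preserves target sets for $f+\one$ and does not decrease the rank of $f$.
\end{cl}
\begin{proof}
Once $x$ is active, the vertices $b_0,\dots,b_4$ become active in this order. This proves the first statement.

For the second, let $G'$ be the graph before the step. Let $g$ be an effective divisor on the new graph with $\deg(g)\leq\rank_{G'}(f)$, and put $k\coloneqq g(V(Q'))$. By the definition of the rank, there is a function $u_1$ on $V(G')$ with
\[(f-g)|_{V(G')}-k\chi_x+L_{G'}u_1\geq0.\]
The divisor $(f-g)|_{V(Q')}+k\chi_{b_0}$ has degree $3=|E(Q')|-|V(Q')|+1$. By Proposition~\ref{prop:genus}, adding some $L_{Q'}u_2$ makes it effective. Shift $u_2$ by a constant so that $u_2(b_0)-u_1(x)=k$, and let $u$ be the common extension of $u_1$ and $u_2$. The edge $xb_0$ contributes $-k$ to the Laplacian of $u$ at $x$ and $k$ at $b_0$. Hence $u$ shows that $f-g$ is winnable.
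\end{proof}

Claims~\ref{cl:rankyes}, \ref{cl:rankno} and~\ref{cl:cubic} prove Lemma~\ref{lem:rank}.

\subsection{Lower bounds}
\label{sec:lower}

The three reductions combine to give the main result.

\begin{thm}\label{thm:main}
Fix $0<\varepsilon<1/2$. Given a simple $3$-regular graph $G$ on $n$ vertices and a divisor $f$ on $G$ with values in $\{0,1,2\}$, it is NP-hard, under deterministic polynomial-time many-one reductions, to distinguish between the following two cases:
\begin{enumerate}
\item[(i)] both $\rank_G(f)+1$ and $\ts_G(f+\one)$ are at most $n^\varepsilon$;
\item[(ii)] both $\rank_G(f)$ and $\ts_G(f+\one)$ are at least $n^{1-\varepsilon}$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:network} to $\varphi$ with $\gamma\coloneqq\varepsilon/2$, and apply Lemma~\ref{lem:rank} to the resulting network. Since all thresholds $f+\one$ are at most $3$, Proposition~\ref{prop:target} gives
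\[\rank_G(f)+1\leq3\ts_G(f+\one).\]
If $\varphi$ is satisfiable, then $\ts_G(f+\one)\leq m^\gamma$. Both quantities in (i) are then at most $3m^\gamma$, which is at most $n^\varepsilon$ for large $p$. If $\varphi$ is unsatisfiable, then $\rank_G(f)\geq\lfloor m^{1-\gamma}/(5c)\rfloor$. As $m=\Omega(n/\log n)$, this is at least $3n^{1-\varepsilon}$ for large $p$, and (ii) follows.
\end{proof}

\begin{cor}\label{cor:main}
Unless $P=NP$, none of {\sc Rank}, {\sc Dist-Nonhalt} and {\sc Min-TSS} can be approximated in polynomial time within a factor of $O(n^{1-\varepsilon})$ for any $\varepsilon>0$, even on simple $3$-regular graphs.
\end{cor}
\begin{proof}
We may assume that $\varepsilon<1$. Theorem~\ref{thm:main} with $\varepsilon/3$ in place of $\varepsilon$ gives a gap of $n^{1-2\varepsilon/3}$. For {\sc Dist-Nonhalt}, use \eqref{eq:dual}.
\end{proof}

For monotone circuits, Lemma~\ref{lem:circuit} needs only a standard composition step.

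\begin{cor}\label{cor:mmsa}
Unless $P=NP$, {\sc MMSA} on circuits of size $n$ cannot be approximated in polynomial time within a factor of $O(n^{1-\varepsilon})$ for any $\varepsilon>0$.
\end{cor}
\begin{proof}
Let $C_1\coloneqq C$ be the circuit of Lemma~\ref{lem:circuit}. Obtain $C_{i+1}$ by feeding the inputs of $C$ with $N$ copies of $C_i$ on disjoint sets of variables. Then $\opt(C_t)=\opt(C)^t$, and $C_t$ has size $n\leq K^\beta N^t$. For $t\coloneqq\lceil\beta/\delta\rceil$ we get $n\leq K^{(1+2\delta)t}$, while the gap is $K^{(1-\delta)t}\geq n^{(1-\delta)/(1+2\delta)}$. It remains to take $\delta$ small enough.
\end{proof}

\subsection{Upper bounds}
\label{sec:upper}

A simple rounding argument shows that the exponent in Corollary~\ref{cor:main} cannot be improved for the rank.

\begin{thm}\label{thm:alg}
Given a graph $G$ on $n$ vertices, a divisor $f$ and an integer $k\in[n]$, one can find an effective divisor $g$ such that $f-g$ is not winnable and
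\[\deg(g)\leq3\lceil n/k\rceil\,(\rank_G(f)+1),\]
in time $8^k$ times a polynomial in the input size. In particular, {\sc Rank} and {\sc Dist-Nonhalt} have polynomial-time $O(n/\log n)$-approximation algorithms.
\end{thm}
\begin{proof}
Put $\rho\coloneqq\rank_G(f)+1$. If $f$ is not winnable, output $g=0$. Otherwise $1\leq\rho\leq\deg(f)+1$. Partition the vertices into classes $V_1,\dots,V_k$ of size at most $\lceil n/k\rceil$. Consider all divisors
\[g=\lambda\sum_{i=1}^ka_i\chi_{V_i},\]
where $\lambda\in\{1,2,4,\dots\}$ is at most $2(\deg(f)+1)$, and the $a_i$ are nonnegative integers with sum at most $2k$. There are $\binom{3k}{k}\leq8^k$ choices for each $\lambda$. Using Proposition~\ref{prop:test}, output one of least degree for which $f-g$ is not winnable.

Let $g^*$ be effective of degree $\rho$ with $f-g^*$ not winnable, and let $\mu_i$ be its maximum on $V_i$. Then $\sum_i\mu_i\leq\rho$. Take the least $\lambda\in\{1,2,4,\dots\}$ with $\lambda\geq\rho/k$, and put $a_i\coloneqq\lceil\mu_i/\lambda\rceil$. Then $\sum_ia_i\leq2k$, and the corresponding divisor satisfies $g\geq g^*$, so $f-g$ is not winnable. If $\lambda=1$, then $\lambda\sum_ia_i\leq\rho$. Otherwise $\lambda<2\rho/k$, and $\lambda\sum_ia_i\leq\rho+\lambda k\leq3\rho$. This proves the bound on $\deg(g)$.

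For the last statement take $k\coloneqq\lceil\log n\rceil$. Ranks $-1$ and $0$ are recognized by $n+1$ winnability tests, and in all other cases $\rho\leq2\rank_G(f)$.
\end{proof}

\begin{rem}
For each fixed $\delta>0$, Theorem~\ref{thm:alg} achieves the factor $O(n^{1-\delta})$ on simple graphs in time $2^{O(n^\delta)}$ times a polynomial. So NP-hardness of a gap $n^{1-o(1)}$ would place NP in deterministic subexponential time. The same observation is made for the minimum distance of codes in~\cite{HS}.
\end{rem}

\begin{rem}
A $3$-regular graph on $n$ vertices has genus $n/2+1$, so the bounds of Corollary~\ref{cor:main} also hold with the genus in place of $n$. The rank of a divisor on a loopless graph equals its rank on the associated metric graph with unit edge lengths~\cite{HKN,Luo}. Hence Theorem~\ref{thm:main} applies to trivalent tropical curves as well.
\end{rem}

\begin{rem}
Our graphs contain a subdivided expander and are far from planar. We do not know how well the rank can be approximated on planar graphs.
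\end{rem}

\end{document}
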